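\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\VRel}{\V\text{-}\Rel}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mU}{\mathbb{U}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\oT}{\overline{T}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
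\newcommand{\ww}{\mathfrak{w}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\ten}{{\textstyle\bigotimes}}

\title{$(\mT,\V)$-categories beyond quantales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theory of $(\mT,\V)$-categories is rigid once $\V$ is not a preorder. If $\mT$ has a (possibly infinitary) Taylor operation, as the ultrafilter monad $\mU$ does, then all hom-objects are subterminal, for every $\V$ and every lax extension. In particular, $(\mU,\Set)$-categories are just topological spaces. Under the assumption used by Chikhladze, Clementino and Hofmann to study representability, a consistent finitary monad must be cartesian on non-empty sets, and the existence of an infinitary exception is equiconsistent with a measurable cardinal. Finally, we prove their conjecture on duals and the Yoneda lemma.

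\smallskip
\noindent{\em Mathematics Subject Classification}: 18C15, 18D20, 18M65, 18F60, 08B05, 03E55.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out which monads $\mT$ on $\Set$ can be combined, in the theory of $(\mT,\V)$-categories, with a monoidal category $\V$ that is not a preorder. This theory joins two traditions, and the question is how much it contains besides them.

The first tradition goes back to Barr \cite{Bar70}, who described topological spaces as lax algebras for the ultrafilter monad $\mU$. Replacing truth values by the elements of a quantale $\V$ leads to approach spaces and to the rest of monoidal topology \cite{HST14}. Here the monad may be far from cartesian, but $\V$ is a preorder. The second tradition is that of generalised multicategories, as developed by Burroni \cite{Bur71}, Hermida \cite{Her00} and Leinster \cite{Lei04}. Here $\V$ may be $\Set$, but the principal examples, such as the free-monoid monad $\mM$, are cartesian.

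Clementino and Tholen \cite{CT03} gave a definition that imposes neither restriction. As a new example they proposed to combine $\mU$ with $\V=\Set$, so as to generalise topological spaces and categories at once. In the same generality, Chikhladze, Clementino and Hofmann \cite{CCH15} studied representability and introduced the dual $X^\op$ of a $(\mT,\V)$-category, assuming a Beck--Chevalley condition which we recall as \eqref{eq:BC}. They ended by asking when a category $\V$ that is not a preorder carries a canonical $(\mT,\V)$-structure. They also conjectured that the Yoneda lemma of \cite{CH09} holds for $\mM$ and arbitrary $\V$.

We show that there is very little room between the two traditions.
\begin{enumerate}[--]
\item \emph{If $\mT$ has a Taylor operation, then every hom-object of every $(\mT,\V)$-category is subterminal} (Theorem \ref{th:thin}). This holds for all $\V$ and all lax extensions, without \eqref{eq:BC}. It applies to the ultrafilter, filter, powerset and distribution monads, and to groups, modules and lattices. Thus $(\mU,\Set)\text{-}\Cat\simeq\Top$, and the common generalisation proposed in \cite{CT03} cannot be obtained from any extension satisfying the axioms of Section \ref{sect:basic}.
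\item \emph{If $\V$ is not a preorder and \eqref{eq:BC} holds, then a consistent monad $\mT$ is cartesian on non-empty sets}, provided that its operations have at most $2^{\aleph_0}$ arguments, or that no inner model has a measurable cardinal (Theorem \ref{th:rigid}). A measurable cardinal does give an exception (Theorem \ref{th:meas}). Behind this is a fact about monads alone: the failure of the statement ``a consistent monad on $\Set$ with cartesian multiplication preserves non-empty pullbacks'' is equiconsistent with a measurable cardinal.
\item \emph{The conjecture of \cite{CCH15} is true} (Theorems \ref{th:mod} and \ref{th:yoneda}). We prove it for every $\V$ and every finitary polynomial monad, and for $\V=\Set$ and every cartesian monad, in both cases with the standard extension.
\end{enumerate}

The first result does not affect the virtual ultracategories of \cite{Saa25,GMT25}, which do generalise both spaces and categories. Those are lax algebras for a pseudomonad on categories \cite{AT26}, and our theorem explains why $\mU$ has to be replaced.

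Taylor \cite{Tay77} introduced his operations to characterise the varieties whose topological algebras have abelian fundamental groups. Our first proof is, like his, of Eckmann--Hilton type; related obstructions to distributive laws are found in \cite{ZM22}. Beck--Chevalley conditions for monads on $\Set$ were examined in \cite{CHJ14}. The use of supports of elements of a $\Set$-functor, and the link between exactness and measurable cardinals, go back to Trnkov\'a \cite{Trn71} and Blass \cite{Bla76}. The last section is elementary and rests on familiar ideas: Day convolution \cite{Day70} and bimodules of operads \cite{GJ17}.

\section{Basic assumptions}\label{sect:basic}

We fix \emph{a symmetric monoidal closed category $(\V,\otimes,I)$ with small limits and colimits}, and suppress its coherence isomorphisms. We call $\V$ \emph{thin} if it is a preorder. An object is \emph{subterminal} if any two parallel morphisms into it are equal.

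A $\V$-relation $r:X\relto Y$ is a family of objects $r(x,y)$ of $\V$. Composition is given by $(sr)(x,z)=\sum_y r(x,y)\otimes s(y,z)$, and 2-cells are families of morphisms. A map $f$ is regarded as a $\V$-relation whose entries are $I$ on the graph of $f$ and initial elsewhere. The transpose of $r$ is written $r^\circ$.

Let $\mT=(T,e,m)$ be a monad on $\Set$. Following \cite{CT03,CCH15}, a \emph{lax extension} of $\mT$ to $\VRel$ consists of the following data.
\begin{enumerate}[--]
\item A lax functor $T$ on $\VRel$, with natural and associative constraints $\kappa_{s,r}:Ts\,Tr\to T(sr)$. It extends the $\Set$-functor, so that $\kappa_{g,f}=1$ for maps $f,g$. Moreover $\kappa_{r,1}=1=\kappa_{1,r}$, and $\kappa_{s,f}$ is invertible whenever $f$ is a map.
\item 2-cells $\alpha_r:e_Yr\to Tr\,e_X$ and $\beta_r:m_YT^2r\to Tr\,m_X$. They are natural in $r$, are identities when $r$ is a map, and are compatible with $\kappa$ and with the monad laws. For $\alpha$, compatibility with $\kappa$ reads $\alpha_{sr}=(\kappa_{s,r}e)\cdot(Ts\,\alpha_r)\cdot(\alpha_sr)$.
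\end{enumerate}
In \cite{CCH15} it is also required that $T$ commute with transposition. Our negative results do not need this, and the extensions in Theorem \ref{th:meas} and Section \ref{sect:duals} satisfy it. From their Section 5 on, those authors assume in addition that
\begin{equation}\tag{BC}\label{eq:BC}
\text{the mate }\hat\beta_r:T^2r\,m_X^\circ\to m_Y^\circ\,Tr\text{ of $\beta_r$ is invertible for all }r:X\relto Y.
\end{equation}
We shall always say when \eqref{eq:BC} is in force.

A \emph{$(\mT,\V)$-category} $(X,a)$ is a $\V$-relation $a:TX\relto X$ with 2-cells $\eta:1_X\to ae_X$ and $\mu:a\,Ta\to am_X$, subject to two unit laws and an associativity law. One of the unit laws says that the composite
\begin{equation}\tag{unit}\label{eq:unit}
a(\xx,x)\xrightarrow{\ \alpha\otimes\eta\ }Ta(e\xx,ex)\otimes a(ex,x)\xrightarrow{\ \mu\ }a(\xx,x)
\end{equation}
is the identity. A \emph{$(\mT,\V)$-functor} $(X,a)\to(Y,b)$ is a map $f$ with a 2-cell $fa\to b\,Tf$ preserving $\eta$ and $\mu$. We call $(X,a)$ \emph{thin} if all the objects $a(\xx,x)$ are subterminal.

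It is convenient to use the double-categorical language of \cite{CS10}. Given $r:X\relto Y$, $r':X'\relto Y'$ and maps $f:X\to X'$, $g:Y\to Y'$, a \emph{square} $\varphi:r\Rightarrow r'$ over $(f,g)$ is a family of morphisms $r(x,y)\to r'(fx,gy)$. Equivalently, it is a 2-cell $gr\to r'f$. Squares compose vertically, written $\psi\cdot\varphi$, and horizontally, written $\psi*\varphi$. Each map $f$ gives a square $1_f:1_X\Rightarrow1_{X'}$ over $(f,f)$, and $\alpha_r$ is a square $r\Rightarrow Tr$ over $(e_X,e_Y)$. We put
\[
\oT\varphi=\kappa_{r',f}^{-1}\cdot T\varphi\cdot\kappa_{g,r},
\]
which is a square $Tr\Rightarrow Tr'$ over $(Tf,Tg)$.

\begin{lemma}\label{lem:squares}
Whenever the composites are defined, one has:
\begin{enumerate}[\em (1)]
\item $\oT(\psi\cdot\varphi)=\oT\psi\cdot\oT\varphi$ and $\oT1_f=1_{Tf}$;
\item $\oT(\psi*\varphi)\cdot\kappa=\kappa\cdot(\oT\psi*\oT\varphi)$;
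\item $\alpha_{r'}\cdot\varphi=\oT\varphi\cdot\alpha_r$, \ $\alpha_{sr}=\kappa\cdot(\alpha_s*\alpha_r)$ and $\alpha_{1_X}=1_{e_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Associativity of $\kappa$ gives
\[
(\kappa_{s,r}Tf)\cdot(Ts\,\kappa_{r,f}^{-1})=\kappa_{sr,f}^{-1}\cdot\kappa_{s,rf},\qquad
\kappa_{s,gr}\cdot(Ts\,\kappa_{g,r})\cdot(\kappa_{s,g}^{-1}Tr)=\kappa_{sg,r}.
\]
Let $\varphi:gr\to r'f$. For $\psi:g'r'\to r''f'$, expand $\oT\psi\cdot\oT\varphi$, rewrite its two middle factors by the first identity, and move them outwards by naturality of $\kappa$. The result is $\kappa^{-1}_{r'',f'f}\cdot T(\psi f\cdot g'\varphi)\cdot\kappa_{g'g,r}$. Together with the unit law for $\kappa$, this proves (1). For $\psi:hs\to s'g$, the same procedure with both identities turns $\kappa\cdot(\oT\psi*\oT\varphi)$ into
\[
\kappa^{-1}_{s'r',f}\cdot T(s'\varphi\cdot\psi r)\cdot\kappa_{h,sr}\cdot(Th\,\kappa_{s,r}),
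\]
which proves (2). Since $\alpha$ is the identity on maps, $\alpha_{gr}=(\kappa_{g,r}e)\cdot(Tg\,\alpha_r)$ and $\alpha_{r'f}=(\kappa_{r',f}e)\cdot(\alpha_{r'}f)$. Naturality of $\alpha$ at $\varphi$ is therefore the first formula of (3). The other two are axioms.
\end{proof}

Finally, we fix some terminology for monads. We identify an element $x\in X$ with the map $x:1\to X$, and write $2=\{0,1\}$. The \emph{shape} of $\xx\in TX$ is its image $|\xx|$ in $T1$, and $T_tX$ is the set of elements of shape $t$. The unit of $\mT$ determines a shape $\iota\in T1$. A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. The monad is \emph{cartesian} if $e$ and $m$ are cartesian and $T$ preserves pullbacks. It is \emph{consistent} if $e_2$ is injective; this excludes only the two monads whose algebras all have at most one element.

\section{Taylor operations and thin $(\mT,\V)$-categories}\label{sect:taylor}

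\begin{definition}
A \emph{Taylor operation} of $\mT$ is an element $\ft\in T_\iota N$, for some set $N$, for which there are finitely many pairs of maps $u_k,v_k:N\to S_k$ such that
\begin{enumerate}[--]
\item $Tu_k(\ft)=Tv_k(\ft)$ for all $k$, and
\item for each $j\in N$ there is some $k$ with $u_k(j)\neq v_k(j)$.
\end{enumerate}
\end{definition}

Having shape $\iota$ means being idempotent, so for finite $N$ this is the notion of \cite{Tay77}. A commutative idempotent binary operation is an example: take for $u,v$ the identity and the transposition of $2$. This covers semilattices, lattices, the powerset monad and the distribution monad. A Mal'cev operation is another example, by the identities $p(x,y,y)=p(x,x,x)=p(y,y,x)$. This covers groups, rings and modules. The inconsistent monads have the Taylor operation $\iota$.

The ultrafilter monad has an infinitary Taylor operation. Let $\uu$ be a non-principal ultrafilter on $\omega$. The tensor square $\uu\otimes\uu$ contains $N=\{(i,j)\mid i<j\}$. The two projections $N\to\omega$ differ everywhere, and both send $\uu\otimes\uu$ to $\uu$. Morphisms of monads preserve Taylor operations, so the filter monad has one too.

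\emph{Now fix a lax extension of $\mT$ to $\VRel$.} For a set $S$, let $\ul S:1\relto1$ be the $\V$-relation whose entry is the copower $S\cdot I$. The coprojections form a square $j_S:1_S\Rightarrow\ul S$. For $\fs\in T_\iota S$, let
\[
c(\fs):I\to T\ul S(\iota,\iota)
\]
be the component of $\oT j_S:1_{TS}\Rightarrow T\ul S$ at $(\fs,\fs)$.

\begin{lemma}\label{lem:c}
\begin{enumerate}[\em (1)]
\item If $c(\fs)=c(\fs')$ and $h:S\to S'$ is a map, then $c(Th\,\fs)=c(Th\,\fs')$.
\item If $\ww,\ww'\in T_\iota(S\times S')$ have the same images in $TS$ and in $TS'$, then $c(\ww)=c(\ww')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h$ induces a 2-cell $\ul h:\ul S\to\ul S'$ with $\ul h\cdot j_S=j_{S'}\cdot1_h$. By Lemma \ref{lem:squares}(1), $c(Th\,\fs)=T\ul h\cdot c(\fs)$. This gives (1).

Let $\pi,\pi'$ be the projections of $S\times S'$. Under the isomorphism $\ul{S\times S'}\cong\ul S'\,\ul S$ we have
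\[
j_{S\times S'}=(j_{S'}\cdot1_{\pi'})*(j_S\cdot1_\pi).
\]
By Lemma \ref{lem:squares}(1) and (2), it follows that $c(\ww)=\kappa\cdot\big(c(T\pi\,\ww)\otimes c(T\pi'\ww)\big)$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:01}
If $\mT$ has a Taylor operation, then $c(e_20)=c(e_21)$.
\end{lemma}

\begin{proof}
Let $\ft\in T_\iota N$ and $u,v:N\to S$ satisfy $Tu(\ft)=Tv(\ft)$. Let $z,z':N\to2$ agree wherever $u$ and $v$ agree. Then there is a map $h:S\times N\to2$ with $h\langle u,1_N\rangle=z$ and $h\langle v,1_N\rangle=z'$. The elements $T\langle u,1_N\rangle(\ft)$ and $T\langle v,1_N\rangle(\ft)$ have the same projections. Hence $c(Tz\,\ft)=c(Tz'\,\ft)$ by Lemma \ref{lem:c}.

Now let $\ft$ be a Taylor operation. Start from the constant map $0:N\to2$, and change its value to $1$ on each of the sets $\{u_k\neq v_k\}$ in turn. No step changes $c(Tz\,\ft)$, and we end with the constant map $1$. Since $\ft$ has shape $\iota$, the two constant maps send it to $e_20$ and $e_21$.
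\end{proof}

\begin{theorem}\label{th:thin}
Let $\mT$ be a monad with a Taylor operation. For every $\V$ and every lax extension of $\mT$ to $\VRel$, all $(\mT,\V)$-categories are thin.
\end{theorem}

\begin{proof}
For $k\in2$, let $i_k=j_2\cdot1_k:1_1\Rightarrow\ul2$ be the $k$-th coprojection. By Lemma \ref{lem:squares},
\[
\alpha_{\ul2}\cdot i_k=\oT j_2\cdot1_{Tk}\cdot1_{e_1}.
\]
The only component of this square is $c(e_2k)$. So $\alpha_{\ul2}\cdot i_0=\alpha_{\ul2}\cdot i_1$ by Lemma \ref{lem:01}.

Let $(X,a)$ be a $(\mT,\V)$-category and let $p_0,p_1:W\to a(\xx,x)$ be morphisms of $\V$. Regard $W$ as a $\V$-relation $1\relto1$. The composite $W\ul2$ has entry $W+W$. Hence there is a square $\varphi:W\ul2\Rightarrow a$ over $(\xx,x)$ with $p_k=\varphi\cdot(1_W*i_k)$. By Lemma \ref{lem:squares}(3),
\[
\alpha_a\cdot p_k=\oT\varphi\cdot\kappa\cdot\big(\alpha_W*(\alpha_{\ul2}\cdot i_k)\big),
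\]
and the right-hand side does not depend on $k$. By \eqref{eq:unit}, the component of $\alpha_a$ at $(\xx,x)$ is a split monomorphism. Therefore $p_0=p_1$.
\end{proof}

If $\V$ has a zero object, as categories of modules do, then all hom-objects are zero. For $\V=\Set$ and the ultrafilter monad we can identify what is left.

\begin{corollary}\label{cor:top}
For every lax extension of $\mU$ to $\Set\text{-}\Rel$, the category of $(\mU,\Set)$-categories is equivalent to $\Top$.
\end{corollary}

\begin{proof}
Given $r:X\relto Y$, let $R=\{(x,y)\mid r(x,y)\neq\emptyset\}$. We claim that $Ur(\xx,\yy)\neq\emptyset$ if and only if $R$ meets $A\times B$ for all $A\in\xx$ and $B\in\yy$.

If this condition holds, some ultrafilter on $R$ projects to $\xx$ and to $\yy$. A choice of elements gives a square $1_R\Rightarrow r$, and its image under $\overline U$ provides an element of $Ur(\xx,\yy)$. Conversely, suppose that $R$ misses $A\times B$, and let $i:A\to X$ be the inclusion. There is a square $ri\Rightarrow1_2$ over the constant map $0$ and the characteristic map of $B$. Applying $\overline U$, we obtain a map
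\[
Ur(\xx,\yy)\cong U(ri)(\xx|_A,\yy)\longrightarrow1_{U2}(e0,e1)=\emptyset.
\]
This proves the claim, which says that the support of $Ur$ is Barr's extension of $R$.

By Theorem \ref{th:thin}, the structure $a$ of a $(\mU,\Set)$-category is an ordinary relation. The 2-cells in the definitions of $(\mU,\Set)$-categories and functors are thus unique when they exist, and the axioms on them are automatic. By the claim, their existence amounts to Barr's description of topological spaces and continuous maps \cite{Bar70}.
\end{proof}

Among finitary idempotent monads, Taylor operations are the only obstruction.

\begin{prop}
Let $\mT$ be a finitary monad with $T1=1$ and without a Taylor operation. If $\mT$ has a lax extension to $\Set\text{-}\Rel$, then it has one for which not all $(\mT,\Set)$-categories are thin.
\end{prop}

\begin{proof}
By Taylor's theorem \cite{Tay77}, an idempotent clone without a Taylor operation has a homomorphism to the clone of projections. This is a morphism $q$ from $\mT$ to the identity monad. Put
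\[
T'r(\xx,\yy)=Tr(\xx,\yy)\times r(q\xx,q\yy).
\]
By naturality of $q$, we have $T'f=Tf$ for maps $f$. Define $\kappa$, $\alpha$ and $\beta$ by the given extension in the first factor, and by the identity extension of the identity monad in the second. The axioms hold in each factor. Every small category $C$ now gives a $(\mT,\Set)$-category with $a(\xx,y)=C(q\xx,y)$, whose composition uses only the second factor of $T'a$.
\end{proof}

\section{Monads with cartesian multiplication}\label{sect:cart}

This section is about monads alone. \emph{Throughout it, $\mT$ is a consistent monad on $\Set$ and $m$ is cartesian.} For $\emptyset\neq B\subseteq X$ the inclusion splits, and we regard $TB$ as a subset of $TX$.

Call a pair $(C,Z)$ of non-empty sets \emph{good} if the canonical map
\[
T(C\times Z)\to TC\times_{T1}TZ
\]
is bijective. Call $C$ \emph{good} if $(C,Z)$ is good for all non-empty $Z$. Since a retract of a bijection is a bijection, goodness passes to non-empty subsets in both variables. Finite products of good sets are good.

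A subset $D\subseteq N$ is \emph{negligible} for $\xx\in TN$ if $Tz(\xx)=Tz'(\xx)$ whenever the maps $z,z':N\to Z$ agree outside $D$. Negligible sets are closed under subsets and finite unions. For $\emptyset\neq B\subseteq N$, we have $\xx\in TB$ if and only if $N\setminus B$ is negligible; for the ``if'' part, compare $1_N$ with a retraction onto $B$.

\begin{lemma}\label{lem:sep}
Let $C$ be good, $N\neq\emptyset$, $\xx\in TN$ and $u,v:N\to C$. If $Tu(\xx)=Tv(\xx)$, then $\{u\neq v\}$ is negligible for $\xx$.
\end{lemma}

\begin{proof}
Since $C$ is good, $T\langle u,1_N\rangle(\xx)=T\langle v,1_N\rangle(\xx)$. If $z,z'$ agree where $u=v$, then $z=h\langle u,1_N\rangle$ and $z'=h\langle v,1_N\rangle$ for some map $h$.
\end{proof}

Let $m^{(n)}:T^n\to T$ be the iterated multiplication. For a shape $v$, let $C_n(v)\subseteq T^n1$ be the fibre of $m^{(n)}$ over $v$. Its elements are the ways of cutting $v$ into $n$ layers. Call $v$ \emph{constant} if $T_vX$ is a singleton for all non-empty $X$.

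\begin{lemma}\label{lem:cuts}
If $v$ is not constant, then $C_n(v)$ is good for all $n\geq1$.
\end{lemma}

\begin{proof}
Each $m^{(n)}$ is a composite of cartesian transformations, hence cartesian. As $m\cdot Tm^{(n)}=m^{(n+1)}$, the pasting lemma shows that $Tm^{(n)}$ is cartesian. So $T^nX$ is the pullback of the cospan $T^n1\to T1\leftarrow TX$, and $T$ preserves this pullback. For $X\neq\emptyset$, the cospan $C_n(v)\to\{v\}\leftarrow T_vX$ is a retract of that one, and $T$ preserves its pullback too. Thus the pair $(C_n(v),T_vX)$ is good.

It remains to see that the sets $T_vX$ are arbitrarily large. Choose $X\neq\emptyset$ such that $T_vX$ has at least two elements. If the two coprojections $X\to X+X$ agree on $\xx\in T_vX$, then any two parallel maps out of $X$ agree on $\xx$. In that case $\xx=Tx_0(v)$, for a fixed $x_0\in X$. So the coprojections disagree on some $\xx\in T_vX$. For any set $\Lambda$, the images of this $\xx$ under the coprojections $X\to\Lambda\times X$ are pairwise distinct.
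\end{proof}

\begin{lemma}\label{lem:unit}
The unit $e$ is cartesian, and all non-empty finite sets are good.
\end{lemma}

\begin{proof}
Let $\xx\in T_\iota X$. The elements $Te_X(\xx)$ and $e_{TX}(\xx)$ of $T^2X$ have the same image $\xx$ under $m_X$, and the same image $Te_1(\iota)=e_{T1}(\iota)$ in $T^21$. Since $m$ is cartesian, they are equal. Let $h:TX\to2$ be the characteristic map of $e_X(X)$. Applying $Th$, we get $e_2(1)=e_2(h\xx)$, so $\xx\in e_X(X)$. As $\mT$ is consistent, $e_X$ is injective. Hence $e_X:X\to T_\iota X$ is bijective, that is, $e$ is cartesian.

If all shapes $v\neq\iota$ are constant, it follows that every non-empty set is good. Otherwise choose a non-constant $v\neq\iota$. The good set $C_2(v)$ contains $e_{T1}(v)$ and $Te_1(v)$, which have the different shapes $\iota$ and $v$. So $2$ is good, and then so is every non-empty finite set.
\end{proof}

Call a shape $v$ \emph{active} if $T0(v)\neq T1(v)$, where $0,1:1\to2$. Active shapes are not constant, and $\iota$ is active. If $v$ is active, the natural map $d:X\to T_vX$, $x\mapsto Tx(v)$, is injective. The shapes form a monoid with unit $\iota$ under the Kleisli composition $vw=m(Tw(v))$.

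\begin{lemma}\label{lem:active}
\begin{enumerate}[\em (1)]
\item Let $\xx\in TN$ have active shape, and let $g:N\to T1$ take active values. Then $m(Tg\,\xx)$ is active. In particular, products of active shapes are active.
\item For $X\neq\emptyset$, the map $m_X$ restricts to a bijection $T_v(T_wX)\to T_{vw}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\in2$ put $g_k=Tk\cdot g:N\to T2$. The elements $Tg_0(\xx)$ and $Tg_1(\xx)$ have the same image in $T^21$. If $m(Tg\,\xx)$ is not active, they also have the same image under $m_2$, and so they are equal. But $g_0$ and $g_1$ have disjoint images: if $g_0(j)=g_1(j')$, then $g(j)=g(j')$ and this shape is not active. So some map $T2\to2$ turns $g_0$ and $g_1$ into the two constant maps. It follows that $|\xx|$ is not active, a contradiction.

(2) Since $m$ is cartesian, it maps the fibre of $T^2X\to T^21$ over $Tw(v)$ bijectively onto $T_{vw}X$. This fibre contains $T_v(T_wX)$. Conversely, if $\XX$ lies in the fibre, then $\XX$ has shape $v$, and the shape map $TX\to T1$ and the constant map $w$ agree on $\XX$. Compose both maps with the characteristic map of $\{w\}$. By Lemma \ref{lem:sep}, $TX\setminus T_wX$ is negligible for $\XX$, so $\XX\in T(T_wX)$.
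\end{proof}

\begin{lemma}\label{lem:powers}
Let $t$ be an active shape whose powers are not pairwise distinct. Then, for $X\neq\emptyset$, every element of $T_tX$ is of the form $Tx(t)$ with $x\in X$.
\end{lemma}

\begin{proof}
We work with non-empty sets. Some power $w=t^j$ with $j\geq1$ is idempotent, and it is active. Put $F=T_w$. By Lemma \ref{lem:active}(2), $m$ restricts to a natural bijection $\nu:FF\to F$. Associativity and injectivity of $\nu$ give $F\nu_X=\nu_{FX}$. Consider the natural injection $l_X=\nu_X\cdot d_{FX}:FX\to FX$. By naturality of $d$,
\[
l_{FX}=\nu_{FX}\cdot d_{FFX}=F\nu_X\cdot d_{FFX}=d_{FX}\cdot\nu_X.
\]
So $l_{FX}$ factors through $d_{FX}$. As $X$ is a retract of $FX$, also $l_X$ factors through $d_X$. This gives a natural injection $FX\to X$.

Since $t^{j-1}$ is active, there is a natural injection $T_tX\to T_t(T_{t^{j-1}}X)\cong FX$. Composing, we obtain a natural injection $q:T_tX\to X$. By naturality, $q(Tx(t))=x$ for all $x\in X$. Hence every $\xx\in T_tX$ equals $Tx(t)$ for $x=q(\xx)$.
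\end{proof}

An ultrafilter $\uu$ on a cardinal $\lambda$ is \emph{uniform} if all its members have cardinality $\lambda$. We write $\omega^\lambda/\uu$ for the ultrapower of $\omega$.

\begin{prop}\label{prop:ultra}
Suppose that some non-empty set is not good, and let $\lambda$ be the least cardinality of such a set. Then:
\begin{enumerate}[\em (1)]
\item some $\zz\in T\lambda$ lies in no $TB$ with $B\subseteq\lambda$ and $0<|B|<\lambda$;
\item there is a uniform ultrafilter $\uu$ on $\lambda$ with $|\omega^\lambda/\uu|<\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:unit}, $\lambda$ is infinite. The good sets are exactly the non-empty sets of cardinality less than $\lambda$.

(1) Suppose that every element of $T\lambda$ lies in $TB$ for a good $B\subseteq\lambda$. We show that $\lambda$ is good. Let $\xx\in TB$ and $\yy\in TZ$ have the same shape. They are the projections of exactly one element of $T(B\times Z)$. So it suffices to show that every $\ww\in T(\lambda\times Z)$ projecting to $\xx$ lies in $T(B\times Z)$. The characteristic map of $B$ and the constant map $1$ agree on $\xx$. Hence their composites with the projection $\lambda\times Z\to\lambda$ agree on $\ww$. By Lemma \ref{lem:sep}, $(\lambda\setminus B)\times Z$ is negligible for $\ww$, as required.

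(2) Take $\zz$ as in (1), and put $t=|\zz|$. No negligible set for $\zz$ has a complement of cardinality less than $\lambda$. So the negligible sets and the sets of cardinality less than $\lambda$ generate a proper ideal. Let $\uu$ be an ultrafilter disjoint from this ideal. It is uniform, and Lemma \ref{lem:sep} gives:
\begin{equation}\tag{sep}\label{eq:sep}
\text{if $C$ is good and $f,f':\lambda\to C$ differ on a set in $\uu$, then }Tf(\zz)\neq Tf'(\zz).
\end{equation}
Applied to the two constant maps into $2$, this shows that $t$ is active. By Lemma \ref{lem:powers}, the powers of $t$ are pairwise distinct.

If $\uu$ is countably complete, then $\lambda>\omega$ and $\omega^\lambda/\uu$ is countable, so we are done. Assume therefore that it is not. Choose $k:\lambda\to\omega$ such that $\{k\geq n\}\in\uu$ for all $n$. Put
\[
g(\gamma)=t^{k(\gamma)}\quad(\gamma\in\lambda),\qquad v=m(Tg\,\zz).
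\]
By Lemma \ref{lem:active}(1), $v$ is active.

We claim that $C_3(v)$ is infinite. For $n\leq j$, let $s_{n,j}=T(t^{j-n})(t^n)\in T^21$. This element has shape $t^n$ and lies in $C_2(t^j)$. Define $f_n:\lambda\to T^21$ by
\[
f_n(\gamma)=s_{\min(n,k(\gamma)),\,k(\gamma)}.
\]
Since $m\cdot f_n=g$, we have $Tf_n(\zz)\in C_3(v)$. Let $n\neq n'$, and let $h:T^21\to2$ be the characteristic map of the set of elements of shape $t^n$. On a set in $\uu$, the map $hf_n$ is $1$ and the map $hf_{n'}$ is $0$. By \eqref{eq:sep}, $Tf_n(\zz)\neq Tf_{n'}(\zz)$. This proves the claim.

By Lemma \ref{lem:cuts}, $C=C_3(v)$ is good. For every $f:\lambda\to C$, the composite $m^{(3)}\cdot f$ is constant with value $v$. Hence
\[
Tf(\zz)\in TC\subseteq T^41\qquad\text{and}\qquad m^{(4)}(Tf\,\zz)=m(Tv(t))=tv.
\]
By \eqref{eq:sep}, maps that differ modulo $\uu$ give different elements of $C_4(tv)$. The shape $tv$ is active, so $C_4(tv)$ is good. Therefore
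\[
|\omega^\lambda/\uu|\leq|C^\lambda/\uu|\leq|C_4(tv)|<\lambda.\qedhere
\]
\end{proof}

We need three facts from set theory. An ultrafilter is \emph{$(\omega,\theta)$-regular} if it has a family of $\theta$ members in which every infinite subfamily has empty intersection. Countably incomplete ultrafilters are $(\omega,\omega)$-regular.
\begin{enumerate}[--]
\item (Ulam) A set of cardinality at most $2^{\aleph_0}$ carries no non-principal countably complete ultrafilter.
\item (Keisler; see \cite[Proposition 1.4]{Lip08}) If $\uu$ is an $(\omega,\theta)$-regular ultrafilter on $\lambda$, with $\theta$ infinite, then $|\omega^\lambda/\uu|\geq2^\theta$.
\item (Donder \cite[Theorem 4.5]{Don88}; see \cite[Theorem 1.6]{Lip08}) If no inner model has a measurable cardinal, then every uniform ultrafilter on $\lambda$ is $(\omega,\theta)$-regular for all $\theta<\lambda$.
\end{enumerate}

\begin{theorem}\label{th:cart}
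Let $\mT$ be a consistent monad on $\Set$ with cartesian multiplication. Then its unit is cartesian. Moreover, $T$ preserves all non-empty pullbacks in each of the following cases:
\begin{enumerate}[\em (a)]
\item every element of every $TX$ comes from a subset of $X$ of cardinality at most $2^{\aleph_0}$; for instance, $\mT$ is finitary;
\item no inner model has a measurable cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is part of Lemma \ref{lem:unit}. Suppose that some non-empty set is not good, and take $\lambda$, $\zz$ and $\uu$ from Proposition \ref{prop:ultra}. Then $\lambda>2^{\aleph_0}$, by Ulam's result if $\uu$ is countably complete and by Keisler's otherwise. So $\zz$ contradicts (a). In case (b), put $\theta=|\omega^\lambda/\uu|<\lambda$. The results of Donder and Keisler give $\theta\geq2^\theta$, which is absurd. So in both cases all non-empty sets are good.

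Let $P\subseteq X\times Y$ be the pullback of $f:X\to Z$ and $g:Y\to Z$, with $P\neq\emptyset$. Suppose that $Tf(\xx)=Tg(\yy)$. There is a unique $\ww\in T(X\times Y)$ with projections $\xx$ and $\yy$. The two composite maps $X\times Y\to Z$ agree on $\ww$. By Lemma \ref{lem:sep} the complement of $P$ is negligible for $\ww$, so $\ww\in TP$.
\end{proof}

We say that a monad satisfying the conclusions of this theorem is \emph{cartesian on non-empty sets}. The qualification concerns only the value $T\emptyset$. It is needed, for example, for the monad with $T\emptyset=\emptyset$ and $TX=X+1$ otherwise. If every inactive shape comes from $T\emptyset$, then $T$ also preserves empty pullbacks. Indeed, if $f$ and $g$ have disjoint images and $Tf(\xx)=Tg(\yy)$, then the common shape of $\xx$ and $\yy$ is inactive. By Lemma \ref{lem:sep} it is constant, so $\xx$ and $\yy$ come from the unique element of $T\emptyset$ of that shape.

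\section{The Beck--Chevalley condition: from cartesian monads\\ to measurable cardinals}

We return to lax extensions, and determine what the standing assumptions of \cite{CCH15} mean when $\V$ is not thin.

\begin{theorem}\label{th:rigid}
Suppose that $\V$ is not thin, and that $\mT$ is a consistent monad with a lax extension to $\VRel$ satisfying \eqref{eq:BC}. Then $e$ and $m$ are cartesian. In cases {\em(a)} and {\em(b)} of Theorem \ref{th:cart}, $\mT$ is cartesian on non-empty sets.
\end{theorem}

\begin{proof}
Let $f:X\to Y$ be a map, and let $\xx\in TX$ and $\YY\in T^2Y$ satisfy $Tf(\xx)=m_Y(\YY)$. Put
\[
S=\{\XX\in T^2X\mid m_X(\XX)=\xx,\ T^2f(\XX)=\YY\}.
\]
Since $\beta_f$ is the identity, the component of $\hat\beta_f$ at $(\xx,\YY)$ is the codiagonal $S\cdot I\to I$. By \eqref{eq:BC} it is invertible. Tensoring with any object $W$ shows that the codiagonal $S\cdot W\to W$ is invertible.

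If $S$ were empty, every object of $\V$ would be initial. If $S$ had two distinct elements, the corresponding coprojections $W\to S\cdot W$ would be equal, and so would any two parallel morphisms out of $W$. In either case $\V$ would be thin. So $S$ is a singleton, which means that $m$ is cartesian. Now apply Theorem \ref{th:cart}.
\end{proof}

Conversely, every cartesian monad has an extension to $\Set\text{-}\Rel$ satisfying \eqref{eq:BC}; we recall it in Section \ref{sect:duals}. The next result shows that some set-theoretic hypothesis is necessary in Theorems \ref{th:cart} and \ref{th:rigid}.

\begin{theorem}\label{th:meas}
Suppose that there is a measurable cardinal. Then there is a consistent monad $\mT$, with cartesian unit and multiplication, which is not cartesian on non-empty sets. It has a lax extension to $\Set\text{-}\Rel$ which satisfies \eqref{eq:BC}, commutes with transposition, and admits $(\mT,\Set)$-categories that are not thin.
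\end{theorem}

\begin{proof}
Let $FX\subseteq UX$ be the set of countably complete ultrafilters on $X$. The functor $F$ preserves $1$ and countable coproducts. So the free monad on $F$ is
\[
TX=\sum_{n\geq0}F^nX,\qquad\text{with}\qquad T^2X\cong\sum_{n,k\geq0}F^{n+k}X.
\]
The unit includes the summand $n=0$. The multiplication maps the summand $(n,k)$ identically onto the summand $n+k$. Both are cartesian.

Let $\uu$ be a non-principal countably complete ultrafilter on a set $\lambda$. Then $\uu\otimes\uu$ and the image of $\uu$ under the diagonal are distinct elements of $F(\lambda\times\lambda)$ with the same projections. Hence $T$ does not preserve the pullback of $\lambda\to1\leftarrow\lambda$.

For an ordinary relation $R$, let $\hat FR$ relate $\xx$ to $\yy$ if $R$ meets $A\times B$ for all $A\in\xx$ and $B\in\yy$. This is the restriction to $F$ of Barr's extension of $U$. So $\hat F$ is monotone, commutes with transposition, and satisfies
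\[
\hat Ff=Ff,\qquad\hat FS\cdot\hat FR\subseteq\hat F(SR),\qquad\hat F(Sf)=\hat FS\cdot Ff.
\]
By countable completeness, it also preserves countable disjoint sums of relations.

Let $r$ be a $\Set$-relation with support $R$. Define $Tr$ to be $r$ on the summand $n=0$, the relation $\hat F^nR$ on the summand $n\geq1$, and empty between different summands. Then $T^2r$ is empty between different summands, and on the summand $(n,k)$ it is the restriction of $Tr$ to the summand $n+k$. Take for $\alpha$ and $\beta$ the resulting identity maps. Take for $\kappa$ the identity on the summand $0$, and the unique possible map on the other summands.

Each axiom is an equality of maps into an entry of some $Tr$. On the summands $n\geq1$ these entries are subterminal, and on the summand $0$ we have the identity monad. So the axioms hold. The 2-cells $\kappa_{s,f}$ are invertible because $\hat F(Sf)=\hat FS\cdot Ff$.

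For \eqref{eq:BC}, let $\YY$ lie in the summand $(n,k)$. If $\xx$ lies in the summand $n+k$, then exactly one $\XX$ in the summand $(n,k)$ has $m\XX=\xx$, and $T^2r(\XX,\YY)=Tr(\xx,m\YY)$. For other $\xx$, both sides of \eqref{eq:BC} are empty at $(\xx,\YY)$.

Finally, a small category with set of objects $X$ gives a $(\mT,\Set)$-category: let $a$ consist of its hom-sets on the summand $X$, and be empty elsewhere.
\end{proof}

\begin{corollary}
Each of the following statements is equiconsistent with the existence of a measurable cardinal.
\begin{enumerate}[\em (i)]
\item Some consistent monad on $\Set$ has cartesian multiplication but is not cartesian on non-empty sets.
\item The assumptions of \cite{CCH15} are satisfied by some non-thin $\V$ and some consistent monad that is not cartesian on non-empty sets.
\end{enumerate}
\end{corollary}

\begin{proof}
A measurable cardinal gives both statements, by Theorem \ref{th:meas}. Each of them gives an inner model with a measurable cardinal, by Theorems \ref{th:cart} and \ref{th:rigid}.
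\end{proof}

\section{Duals and the Yoneda lemma}\label{sect:duals}

Theorem \ref{th:rigid} directs the question of \cite{CCH15} to cartesian monads. \emph{From now on $\mT$ is cartesian, and we are in one of the following two cases:}
\begin{enumerate}
\item[(P)] $\V$ is arbitrary, and $TX=\sum_{t\in T1}X^{A_t}$ for finite sets $A_t$;
\item[(S)] $\V=\Set$.
\end{enumerate}
Case (P) includes the monads of non-symmetric operads. In particular it includes $\mM$, which is the case of the conjecture.

We write elements of $T_tX$ as $t(x_i)$, and put $t[\xx_i]=m(t(\xx_i))$. For a family $\psi$ of objects of $\V$ indexed by $X$, we define an object $\ten_i\psi(x_i)$. In case (P) it is the tensor product over $i\in A_t$. In case (S), $t(x_i)$ is just a name for an element of $T_tX$, and $\ten_i\psi(x_i)$ is the fibre of $T(\sum_x\psi(x))\to TX$ over it. In both cases the tensor product of shape $\iota$ is trivial, and there are canonical isomorphisms
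\begin{gather*}
\ten_iI\cong I,\qquad\ten_i(u_i\otimes v_i)\cong\ten_iu_i\otimes\ten_iv_i,\qquad\ten_i\ten_jv_{ij}\cong\ten_{ij}v_{ij},\\
\ten_i\sum_{k}v_{i,k}\cong\sum_{t(k_i)}\ten_iv_{i,k_i}.
\end{gather*}
In case (P) they come from the symmetric monoidal closed structure, and in case (S) from the cartesianness of $\mT$.

The \emph{standard extension} is given by
\[
Tr(t(x_i),t(y_i))=\ten_ir(x_i,y_i),
\]
with initial entries between different shapes. It satisfies \eqref{eq:BC}, commutes with transposition, and has invertible $\kappa$. A $(\mT,\V)$-category then has identities $I\to a(ex,x)$ and compositions
\[
\ten_ia(\xx_i,y_i)\otimes a(t(y_i),z)\to a(t[\xx_i],z).
\]
The tensor product of $(X,a)$ and $(Y,b)$ has objects $X\times Y$ and
\[
(a\otimes b)\big(t(x_i,y_i),(x,y)\big)=a(t(x_i),x)\otimes b(t(y_i),y).
\]
The canonical structure on $\V$ is
\[
\hom_\xi(t(v_i),w)=[\ten_iv_i,w],
\]
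with composition by substitution. As in \cite{CCH15}, this is a large $(\mT,\V)$-category; on a large set, $T$ is the union of its values on small subsets.

Recall from \cite{CCH15} the $\V$-category $MX=(TX,\hat a)$, where $\hat a=Ta\,m_X^\circ$. Explicitly,
\[
\hat a(\xx,t(y_i))=\sum_{t[\xx_i]=\xx}\ten_ia(\xx_i,y_i).
\]
For a shape $t$, let $T_tMX$ be the $\V$-category with objects $t(\xx_i)$ and hom-objects $\ten_i\hat a(\xx_i,\yy_i)$. The operations $t[-]$ are $\V$-functors $T_tMX\to MX$, and they make $MX$ a $\mT$-algebra. The \emph{dual} $X^\op$ has set of objects $TX$ and structure
\[
a^\op(t(\xx_i),\xx)=\hat a(\xx,t[\xx_i]).
\]

Kleisli composition is $s\circ r=s\,Tr\,m^\circ$. A \emph{$(\mT,\V)$-module} from $(X,a)$ to $(Y,b)$ is a $\V$-relation $\varphi:TX\relto Y$ with actions $\varphi\circ a\to\varphi$ and $b\circ\varphi\to\varphi$ that are associative and unital and commute with each other. For a quantale this is the definition in \cite{CCH15}. The actions have components
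\[
\hat a(\xx,\yy)\otimes\varphi(\yy,y)\to\varphi(\xx,y),\qquad
\ten_i\varphi(\xx_i,y_i)\otimes b(t(y_i),y)\to\varphi(t[\xx_i],y).
\]
We write them with variables, as $(f,p)\mapsto p\cdot f$ and $((p_i),g)\mapsto g\cdot(p_i)$. In every equation below each variable occurs exactly once on each side, so the equation stands for a commutative diagram in $\V$. The module axioms are
\begin{gather}
p\cdot1=p,\qquad(p\cdot f)\cdot f'=p\cdot(ff'),\tag{right}\label{eq:right}\\
1\cdot(p)=p,\qquad g\cdot\big(g_i\cdot(p_{ij})\big)=\big(g(g_i)\big)\cdot(p_{ij}),\tag{left}\label{eq:left}\\
g\cdot(p_i\cdot f_i)=\big(g\cdot(p_i)\big)\cdot t[f_i],\tag{mix}\label{eq:mix}
\end{gather}
where $g(g_i)$ is the composite in $Y$.

\begin{definition}
The objects of $PX$ are the $\V$-functors $\psi:(MX)^\op\to\V$. Its structure is given by the objects of $\V$-natural transformations
\[
\llbracket t(\psi_i),\psi\rrbracket=\int_{t(\xx_i)\in T_tMX}\big[\ten_i\psi_i(\xx_i),\,\psi(t[\xx_i])\big].
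\]
\end{definition}

Thus a morphism $W\to\llbracket t(\psi_i),\psi\rrbracket$ is a family $W\otimes\ten_i\psi_i(\xx_i)\to\psi(t[\xx_i])$ that is $\V$-natural in $t(\xx_i)$. Such families can be substituted into one another, because $MX$ is a $\mT$-algebra. Substitution is associative and unital, since composition in $\V$ is. So $PX$ is a large $(\mT,\V)$-category. For $\mT=\mM$ it is the multicategory underlying Day convolution on $MX$.

\begin{theorem}\label{th:mod}
For $(\mT,\V)$-categories $(X,a)$ and $(Y,b)$ there are bijections, natural in $Y$, between:
\begin{enumerate}[\em (i)]
\item $(\mT,\V)$-modules from $(X,a)$ to $(Y,b)$;
\item $(\mT,\V)$-functors $X^\op\otimes(Y,b)\to(\V,\hom_\xi)$;
\item $(\mT,\V)$-functors $(Y,b)\to PX$.
\end{enumerate}
In particular, the exponential $\V^{X^\op}$ exists and is $PX$.
\end{theorem}

\begin{proof}
A functor as in (ii) consists of objects $\varphi(\xx,y)$ and morphisms
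\[
\theta:\hat a(\xx,t[\xx_i])\otimes b(t(y_i),y)\otimes\ten_i\varphi(\xx_i,y_i)\to\varphi(\xx,y).
\]
Writing these as $\theta(f,g;p_i)$, the functor axioms are
\begin{equation}\tag{fun}\label{eq:fun}
\theta(1,1;p)=p,\qquad\theta\big(f,g;\theta(f_i,g_i;p_{ij})\big)=\theta\big(t[f_i]\,f,\ g(g_i);\ p_{ij}\big).
\end{equation}

Given a module, put $\theta(f,g;p_i)=(g\cdot(p_i))\cdot f$. The first equation of \eqref{eq:fun} is clear. The second follows from \eqref{eq:mix}, \eqref{eq:left} and \eqref{eq:right}:
\[
\Big(g\cdot\big((g_i\cdot(p_{ij}))\cdot f_i\big)\Big)\cdot f
=\Big(\big(g\cdot(g_i\cdot(p_{ij}))\big)\cdot t[f_i]\Big)\cdot f
=\big(g(g_i)\cdot(p_{ij})\big)\cdot\big(t[f_i]\,f\big).
\]

Conversely, given $\theta$, put $p\cdot f=\theta(f,1;p)$, using the shape $\iota$, and $g\cdot(p_i)=\theta(1,g;p_i)$. Then \eqref{eq:right} and \eqref{eq:left} are special cases of \eqref{eq:fun}. Two further special cases are
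\[
\big(g\cdot(p_i)\big)\cdot f=\theta(f,g;p_i)\qquad\text{and}\qquad g\cdot(p_i\cdot f_i)=\theta(t[f_i],g;p_i).
\]
Together they give \eqref{eq:mix}. The first one also shows that $\theta$ is recovered from the two actions. The actions are recovered from $\theta$ by the unit laws. So (i) and (ii) correspond.

For (iii), note that a right action satisfying \eqref{eq:right} is the same as a structure of object of $PX$ on each $\varphi(-,y)$. Axiom \eqref{eq:mix} says that the left action is $\V$-natural in $t(\xx_i)$. A left action satisfying it is therefore the same as a family of morphisms
\[
b(t(y_i),y)\to\big\llbracket t(\varphi(-,y_i)),\varphi(-,y)\big\rrbracket.
\]
Axiom \eqref{eq:left} says that these morphisms preserve identities and composition. So (i) and (iii) correspond. All the constructions commute with restriction along functors into $Y$.
\end{proof}

The structure $a$ is a module from $X$ to $X$. By Theorem \ref{th:mod} it corresponds to a $(\mT,\V)$-functor
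\[
y_X:X\to\V^{X^\op},\qquad y_X(x)=a(-,x).
\]

\begin{theorem}\label{th:yoneda}
For all $\psi$ in $\V^{X^\op}$ and all $\xx\in TX$ there is an isomorphism
\[
\llbracket Ty_X(\xx),\psi\rrbracket\cong\psi(\xx),
\]
given by evaluation at identities. In particular, $y_X$ is fully faithful.
\end{theorem}

\begin{proof}
Since $e$ is cartesian, $a(-,x)\cong\hat a(-,ex)$ as presheaves on $MX$. Let $\xx=t(x_i)$. The presheaf
\[
t(\xx_i)\mapsto\ten_ia(\xx_i,x_i)\cong\ten_i\hat a(\xx_i,ex_i)
\]
on $T_tMX$ is represented by $t(ex_i)$. By the Yoneda lemma for $\V$-categories \cite[Section 2.4]{Kel82}, evaluation at the identity of this object is an isomorphism
\[
\llbracket Ty_X(\xx),\psi\rrbracket\to\psi(t[ex_i])=\psi(\xx).
\]
For $\psi=y_X(x)$, the unit law of $X$ shows that it is inverse to the morphism $a(\xx,x)\to\llbracket Ty_X(\xx),y_X(x)\rrbracket$ given by $y_X$.
\end{proof}

For $\mT=\mM$, Theorems \ref{th:mod} and \ref{th:yoneda} are the two statements conjectured at the end of \cite{CCH15}. They concern the standard extension; we have not classified the other lax extensions of a cartesian monad. For the ultrafilter monad, Corollary \ref{cor:top} shows that no extension gives a $(\mU,\Set)$-structure on $\Set$ that contains its hom-sets.

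\end{document}
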